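\documentclass[12pt]{amsart}
\usepackage[margin=3.3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Aa}{{\mathcal A}}
\newcommand{\Sp}{{\mathrm{Spin}(7)}}
\newcommand{\id}{{\mathrm{id}}}
\newcommand{\vol}{{\mathrm{vol}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\n}{{\nabla}}
\newcommand{\om}{{\omega}}
\newcommand{\ii}{{\sqrt{-1}}}
\begin{document}

\title{An elementary proof of the mirror Cayley equality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
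On an 8-manifold with a ${\rm Spin}(7)$-structure, the squared
Dirac--Born--Infeld density of a Hermitian connection on a line bundle is a sum
of three explicit squares. This is the ``mirror'' Cayley equality of Kawai and
Yamamoto. It shows that deformed Donaldson--Thomas connections minimize the
Dirac--Born--Infeld action on compact ${\rm Spin}(7)$-manifolds.

We give a short proof of this equality. We put the curvature $F$ in normal form
and observe that $F^2$ is divisible by a decomposable 2-form modulo
anti-self-dual forms. The equality then reduces to the expansion of seven
squares and two identities in four real variables. The proof uses neither
spinors nor the ${\rm Spin}(7)$-decomposition of products of 2-forms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $X$ be an 8-manifold carrying a $\Sp$-structure $\Phi$, with induced metric
$g$. The Cayley equality of Harvey and Lawson
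\cite[Chapter IV, Theorem 1.28]{HL} shows that $\Phi$ is bounded by the volume
form on every 4-plane, and it gives the equation of the Cayley planes, on which
the bound is attained. When $X$ is fibered by tori, the real Fourier--Mukai
transform turns Cayley submanifolds into deformed Donaldson--Thomas ($\Sp$-dDT)
connections \cite{LL, KYFM}. It turns the volume into the Dirac--Born--Infeld
(DBI) action
\[
V(\n)=\int_X \sqrt{\det\left(\id_{TX}+(-\ii F_\n)^\sharp\right)}\ \vol_g .
\]
Here $\n$ is a Hermitian connection on a Hermitian line bundle $(L,h)$, $F_\n$
is its curvature, and $\sharp$ converts a 2-form into a skew-symmetric
endomorphism. No fibration is needed to define $V$ or the $\Sp$-dDT equations.

\subsection{The ``mirror'' of the Cayley equality}

Kawai and Yamamoto proved that the Cayley equality has a counterpart for
arbitrary connections \cite[Theorem 1.3]{KY}. Our purpose is to give a simpler
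proof of their theorem.

\begin{theorem}[Theorem \ref{thm:Cayley}]\label{mainthm:Cayley}
Every Hermitian connection $\n$ on $(L,h)$ satisfies
\begin{align*}
&\left(1+\frac12\la F_\n^2,\Phi\ra+\frac{*F_\n^4}{24}\right)^2
+4\left|\pi^2_7\left(F_\n+\frac16 *F_\n^3\right)\right|^2
+2\left|\pi^4_7(F_\n^2)\right|^2\\
&\qquad=\det\left(\id_{TX}+(-\ii F_\n)^\sharp\right),
\end{align*}
where $\pi^k_7$ projects $k$-forms to their irreducible component of rank $7$.
Consequently,
\[
\left|1+\frac12\la F_\n^2,\Phi\ra+\frac{*F_\n^4}{24}\right|
\le\sqrt{\det\left(\id_{TX}+(-\ii F_\n)^\sharp\right)},
\]
and the two sides agree everywhere exactly when $\n$ is a $\Sp$-dDT connection.
\end{theorem}

As in \cite{KY}, we assume neither that $X$ is compact nor that $\Phi$ is
torsion-free. When both hold, the theorem implies that $\Sp$-dDT connections
minimize $V$ (Corollary \ref{cor:vol}). It is also the result from which
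\cite{KY} derives the mirror associator and special Lagrangian equalities and
the theorems on holonomy reduction. We do not repeat those derivations, and we
do not treat the line bundle mean curvature flow, which is an independent part
of \cite{KY}.

The idea of the proof is as follows. Let $F$ be a real 2-form on $\R^8$. The
difficult term is $|\pi^4_7(F^2)|^2$, and we never compute it separately. Both
$\la F^2,\Phi\ra$ and $\pi^4_7(F^2)$ depend only on the self-dual part of
$F^2$. By the normal form of $F$, we may therefore replace $F^2/2$ by
$e^{01}\wedge\alpha$, where $\alpha$ is a 2-form in the other six variables.
For such a 4-form, one reads off from the formula for $\Phi$ that
\begin{equation}\label{eq:intro}
\la e^{01}\wedge\alpha,\Phi\ra^2+8|\pi^4_7(e^{01}\wedge\alpha)|^2
=|\alpha|^2+\la\alpha^2,\Phi\ra .
\end{equation}
After this substitution the sum of three squares is an affine expression in
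$\Phi$. Its constant term is the determinant, and its linear term is zero.

\subsection{Earlier work}

The only earlier proof of the identity in Theorem \ref{mainthm:Cayley} that we
know is the one in \cite[Appendix A.1]{KY}; for Fourier--Mukai transforms of
graphs, see \cite[Lemma 5.5]{KYFM}. That proof treats the terms of degrees 2, 4
and 6 in $F$ one at a time. Degree 6 requires a contraction formula for
$(*F^3)^2$ \cite[Lemma 2.5]{KY}. Degree 4 requires the splitting
$F=F_7+F_{21}$, the types of the three products of these summands, quartic norm
identities from \cite{KYSpin7}, and the norms of all four irreducible components
of $F^2$ \cite[Lemma A.4]{KY}. None of these steps occurs below. The normal form
of $F$ does appear in \cite[Lemma A.2]{KY}, where it is applied only to the
determinant.

Lower bounds for the DBI action are older, and come from $\kappa$-symmetry.
Bergshoeff, Kallosh, Ort\'in and Papadopoulos \cite{BKOP} and Mari\~no, Minasian,
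Moore and Strominger \cite{MMMS} study the supersymmetry condition in a frame
which skew-diagonalizes the field strength. Koerber \cite{Koerber} and Gmeiner
and Witt \cite{GW} obtain calibration inequalities for the DBI action, in which
equality is described by an equation for spinors. To reach Theorem
\ref{mainthm:Cayley} along those lines, one has to set up the Clifford module,
realize $\Phi$ as the square of a spinor, and express $\pi^2_7$ and $\pi^4_7$,
with their normalizations, through Clifford multiplication. Our argument shares
the choice of frame with \cite{BKOP, MMMS}, but needs none of this apparatus.

Finally, \eqref{eq:intro} is a slight extension of the classical Cayley
equality, which is the case of decomposable $\alpha$. We prove it directly. The
use of transitivity of $\Sp$ to normalize a frame is standard in this setting;
compare the proof of the classical equality in \cite[Lemma 3.6]{KYFM}.

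\subsection*{Organization of this paper}
Section \ref{sec:basic} lists the three textbook facts about $\Sp$ that we
quote, and derives the usual basis of $\Lambda^4_7$ from them. Section
\ref{sec:mirror} reduces Theorem \ref{mainthm:Cayley} to a statement about
2-forms on $\R^8$ and recalls its consequences for $V$. Section \ref{sec:proof}
proves that statement and contains the new argument.

\section{Basics on $\Sp$-geometry}\label{sec:basic}

Let $W=\R^8$, with positively oriented orthonormal basis $e_0,\dots,e_7$ and
dual basis $e^0,\dots,e^7$. We abbreviate $e^p\wedge e^q$ to $e^{pq}$, and
similarly in higher degrees. The monomials with increasing indices are
orthonormal. Powers of forms are wedge powers, $i(\cdot)$ is the interior
product and $*$ is the Hodge star of $W$.

\subsection{The normal form of a 2-form}

For $F\in\Lambda^2W^*$, let $F^\sharp$ be the skew-symmetric endomorphism with
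$\la F^\sharp v,w\ra=F(v,w)$. By the spectral theorem, there are an orthonormal
basis $u^0,\dots,u^7$ of $W^*$ and $\lambda_0,\dots,\lambda_3\in\R$ such that
\begin{equation}\label{eq:normal}
F=\sum_{m=0}^3\lambda_m\om_m,\qquad \om_m=u^{2m}\wedge u^{2m+1}.
\end{equation}
Changing the signs of $u^7$ and $\lambda_3$ if necessary, we take this basis to
be positively oriented. The matrix of $F^\sharp$ is block diagonal, so
\begin{equation}\label{eq:det}
\det(\id_W+F^\sharp)=\prod_{m=0}^3(1+\lambda_m^2).
\end{equation}

\subsection{$\Sp$-geometry}

The standard $\Sp$-structure is the self-dual 4-form
$\Phi=e^0\wedge\varphi+\psi$, where
\begin{equation}\label{eq:Phi}
\begin{aligned}
\varphi&=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356},\\
\psi&=e^{4567}+e^{2367}+e^{2345}+e^{1357}-e^{1346}-e^{1256}-e^{1247}.
\end{aligned}
\end{equation}
We quote the following facts; see \cite[Section 2]{Bryant} or \cite{SW}.
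\begin{enumerate}
\item[(S1)] The stabilizer $\Sp$ of $\Phi$ is a 21-dimensional subgroup of
${\rm SO}(8)$. It acts transitively on orthonormal pairs of vectors. (It is
transitive on $S^7$, and the isotropy group $G_2$ is transitive on $S^6$.)
\item[(S2)] The space $\Lambda^2W^*$ is the orthogonal sum of irreducible
submodules $\Lambda^2_7$ and $\Lambda^2_{21}$, on which
$\beta\mapsto *(\Phi\wedge\beta)$ acts by $3$ and $-1$, respectively.
\item[(S3)] The space $\Lambda^4W^*$ is the orthogonal sum of irreducible
submodules $\Lambda^4_1$, $\Lambda^4_7$, $\Lambda^4_{27}$ and $\Lambda^4_{35}$.
\end{enumerate}
Subscripts indicate dimensions, and $\pi^k_\ell$ denotes the orthogonal
projection onto $\Lambda^k_\ell$. For a 2-form $\beta$, (S2) gives
$\la\beta^2,\Phi\ra=\la\beta,*(\Phi\wedge\beta)\ra
=3|\pi^2_7\beta|^2-|\pi^2_{21}\beta|^2$, that is,
\begin{equation}\label{eq:2form}
4|\pi^2_7\beta|^2=|\beta|^2+\la\beta^2,\Phi\ra .
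\end{equation}

The next lemma is also known (see \cite[Lemma 3.4]{KYFM}). We include a proof so
that nothing about $\Sp$ beyond (S1)--(S3) is assumed.

\begin{lemma}\label{lem:basis}
The elements of $\Lambda^4_7$ are self-dual. The forms
\[
\tau_\mu=e^0\wedge i(e_\mu)\psi-e^\mu\wedge\varphi\qquad(\mu=1,\dots,7)
\]
are a basis of $\Lambda^4_7$ with $\la\tau_\mu,\tau_\nu\ra=8\delta_{\mu\nu}$.
\end{lemma}

\begin{proof}
The space $\mathfrak{so}(8)\cdot\Phi$ is a $\Sp$-submodule of dimension
$28-21=7$, so it equals $\Lambda^4_7$ by (S3). It consists of self-dual forms
because rotations commute with $*$. It contains
$e^0\wedge i(e_\mu)\Phi-e^\mu\wedge i(e_0)\Phi=\tau_\mu$.

Each index $\mu$ occurs in four monomials of $\psi$, and no two monomials of
$\psi$ share three indices. Hence
$\la i(e_\mu)\psi,i(e_\nu)\psi\ra=4\delta_{\mu\nu}$. Since $\tau_\mu$ is
self-dual, $*$ exchanges its summand containing $e^0$ with its other summand.
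The two summands therefore contribute equally to $\la\tau_\mu,\tau_\nu\ra$.
\end{proof}

\section{The ``mirror'' of the Cayley equality}\label{sec:mirror}

\subsection{Preliminaries}

A $\Sp$-structure on an 8-manifold $X$ is a 4-form $\Phi$ which at each point is
the standard one in a suitable basis. It determines a metric $g$ and an
orientation, and it is torsion-free when $d\Phi=0$. Fix a Hermitian line bundle
$(L,h)$ over $X$ and write $\Aa_0$ for its set of Hermitian connections. The
curvature $F_\n$ of $\n\in\Aa_0$ is an imaginary 2-form, and we put
$|\ii\gamma|=|\gamma|$ for real forms $\gamma$. Following \cite{KYFM}, we call
$\n$ a \emph{$\Sp$-dDT connection} if
\begin{equation}\label{eq:dDT}
\pi^2_7\left(F_\n+\frac16 *F_\n^3\right)=0
\qquad\text{and}\qquad \pi^4_7(F_\n^2)=0 .
\end{equation}
Define real functions on $X$ by
\[
f_\n=1+\frac12\la F_\n^2,\Phi\ra+\frac{*F_\n^4}{24},\qquad
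v_\n=\sqrt{\det\left(\id_{TX}+(-\ii F_\n)^\sharp\right)} .
\]
By \eqref{eq:det}, $v_\n\ge1$, with equality precisely at the zeros of $F_\n$.
For compact $X$ we have $V(\n)=\int_Xv_\n\,\vol_g$.

\subsection{Statements}

\begin{theorem}\label{thm:Cayley}
Every $\n\in\Aa_0$ satisfies
\[
f_\n^2+4\left|\pi^2_7\left(F_\n+\frac16 *F_\n^3\right)\right|^2
+2\left|\pi^4_7(F_\n^2)\right|^2=v_\n^2 .
\]
Consequently $|f_\n|\le v_\n$, and $|f_\n|=v_\n$ on all of $X$ exactly when $\n$
is a $\Sp$-dDT connection.
\end{theorem}

\begin{proof}
Write $F_\n=\ii F$ with $F$ real. Then $F_\n^2=-F^2$, $F_\n^3=-\ii F^3$ and
$F_\n^4=F^4$, so the identity at each point is Proposition \ref{prop:pt} below.
The other assertions follow from it and \eqref{eq:dDT}.
\end{proof}

The following consequence is \cite[Theorem 1.4]{KY}. We recall the deduction
given there.

\begin{corollary}\label{cor:vol}
Assume that $X$ is compact and connected.
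\begin{enumerate}
\item Every $\n\in\Aa_0$ satisfies $\left|\int_Xf_\n\,\vol_g\right|\le V(\n)$,
with equality exactly for the $\Sp$-dDT connections.
\item If $d\Phi=0$, then
\[
\int_Xf_\n\,\vol_g={\rm Vol}(X)+
\left(-2\pi^2c_1(L)^2\cup[\Phi]+\frac23\pi^4c_1(L)^4\right)\cdot[X].
\]
This does not depend on $\n$, so $\Sp$-dDT connections minimize $V$ on $\Aa_0$.
\item If $d\Phi=0$ and $L$ is flat, then the $\Sp$-dDT connections are the flat
ones. Their gauge equivalence classes form the torus $H^1(X,\R)/2\pi H^1(X,\Z)$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $|\int_Xf_\n\,\vol_g|\le\int_X|f_\n|\,\vol_g\le V(\n)$, and equality
throughout forces $|f_\n|=v_\n$. Conversely, if $|f_\n|=v_\n$, then $f_\n$ has
no zeros. It then has constant sign, and equality holds throughout. This proves
(1). For (2), integrate
$f_\n\,\vol_g=\vol_g+\frac12F_\n^2\wedge\Phi+\frac1{24}F_\n^4$ and use
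$[F_\n]=-2\pi\ii\,c_1(L)$.

If $L$ is flat, (1) and (2) give $V(\n)={\rm Vol}(X)$ for a $\Sp$-dDT connection
$\n$. Thus $v_\n=1$ and $F_\n=0$. Conversely, flat connections solve
\eqref{eq:dDT}. They form an affine space over the imaginary closed 1-forms, and
unitary gauge transformations translate by exactly those with periods in
$2\pi\ii\Z$. This proves (3).
\end{proof}

\section{The proof of Theorem \ref{thm:Cayley}}\label{sec:proof}

We return to the notation of Section \ref{sec:basic}. It remains to prove the
following.

\begin{proposition}\label{prop:pt}
Every $F\in\Lambda^2W^*$ satisfies
\begin{equation}\label{eq:pt}
\begin{aligned}
&\left(1-\frac12\la F^2,\Phi\ra+\frac{*F^4}{24}\right)^2
+4\left|\pi^2_7\left(F-\frac16 *F^3\right)\right|^2
+2\left|\pi^4_7(F^2)\right|^2\\
&\qquad=\det(\id_W+F^\sharp).
\end{aligned}
\end{equation}
\end{proposition}

We need one lemma about $\Phi$ and one about real numbers.

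\begin{lemma}\label{lem:4form}
If $\alpha=\sum_{2\le p<q\le7}\alpha_{pq}e^{pq}$, then
\[
\la e^{01}\wedge\alpha,\Phi\ra^2+8|\pi^4_7(e^{01}\wedge\alpha)|^2
=|\alpha|^2+\la\alpha^2,\Phi\ra .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{lem:basis}, the left side is the sum of the squared inner products
of $e^{01}\wedge\alpha$ with $\Phi,\tau_1,\dots,\tau_7$. By \eqref{eq:Phi}, the
parts of $\Phi$ and of $\tau_\mu$ divisible by $e^{01}$ are, respectively,
\[
e^{01}\wedge(e^{23}+e^{45}+e^{67})\quad\text{and}\quad
e^{01}\wedge i(e_\mu)(e^{247}+e^{256}+e^{346}-e^{357}).
\]
The latter is zero for $\mu=1$. The left side is therefore
\begin{align*}
(\alpha_{23}+\alpha_{45}+\alpha_{67})^2
&+(\alpha_{47}+\alpha_{56})^2+(\alpha_{46}-\alpha_{57})^2\\
&+(\alpha_{27}+\alpha_{36})^2+(\alpha_{26}-\alpha_{37})^2\\
&+(\alpha_{25}+\alpha_{34})^2+(\alpha_{24}-\alpha_{35})^2 .
\end{align*}
Each of the fifteen coefficients of $\alpha$ occurs once, so their squares add
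up to $|\alpha|^2$. For $p<q<r<t$ we have
\[
\la\alpha^2,e^{pqrt}\ra
=2(\alpha_{pq}\alpha_{rt}-\alpha_{pr}\alpha_{qt}+\alpha_{pt}\alpha_{qr}).
\]
Hence the nine cross terms add up to
$\la\alpha^2,e^{4567}+e^{2367}+e^{2345}\ra=\la\alpha^2,\Phi\ra$.
\end{proof}

From now on, $(j,k,l)$ is a cyclic permutation of $(1,2,3)$, and $\sum_j$ is the
sum over the three such permutations. The index $m$ runs from $0$ to $3$.

\begin{lemma}\label{lem:numbers}
For $\lambda_0,\dots,\lambda_3\in\R$, put
\begin{align*}
s&=1+\lambda_0\lambda_1\lambda_2\lambda_3, &
a_j&=\lambda_0\lambda_j+\lambda_k\lambda_l,\\
b_0&=\lambda_0-\lambda_1\lambda_2\lambda_3, &
b_j&=\lambda_j-\lambda_0\lambda_k\lambda_l .
\end{align*}
Then
\[
s^2+\sum_ja_j^2+\sum_mb_m^2=\prod_m(1+\lambda_m^2)
\qquad\text{and}\qquad
a_ka_l+b_0b_j+b_kb_l=sa_j .
\]
\end{lemma}

\begin{proof}
Each of the sixteen squarefree monomials in the $\lambda_m$ occurs once in the
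eight binomials $s,a_j,b_m$, and the squares of these monomials add up to
$\prod_m(1+\lambda_m^2)$. The cross term is
$2\lambda_0\lambda_1\lambda_2\lambda_3$ in each of the four squares $s^2,a_j^2$,
and its negative in each of the four squares $b_m^2$. This gives the first
identity.

For the second, put $x=\lambda_0\lambda_j$ and $y=\lambda_k\lambda_l$. Then
\begin{align*}
a_ka_l&=(\lambda_0^2+\lambda_j^2)y+(\lambda_k^2+\lambda_l^2)x,\\
b_0b_j&=x+xy^2-(\lambda_0^2+\lambda_j^2)y,\\
b_kb_l&=y+x^2y-(\lambda_k^2+\lambda_l^2)x,
\end{align*}
and the sum is $(1+xy)(x+y)=sa_j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pt}]
Write $F$ as in \eqref{eq:normal}. Both sides of \eqref{eq:pt} are
$\Sp$-invariant, so by (S1) we may assume that $u^0=e^0$ and $u^1=e^1$. Then
$\om_0=e^{01}$, and $\om_1,\om_2,\om_3$ involve only $e^2,\dots,e^7$. Nothing
else is assumed about the position of the basis $u^0,\dots,u^7$ relative to
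$\Phi$.

With the notation of Lemma \ref{lem:numbers}, set
$\alpha=\sum_ja_j\om_j$ and $\beta=\sum_mb_m\om_m$. Taking powers of
\eqref{eq:normal} gives
\[
1+\frac{*F^4}{24}=s,\qquad F-\frac16 *F^3=\beta,
\]
\[
\frac12F^2=\om_0\wedge\alpha
+\sum_j\lambda_k\lambda_l\,(\om_k\wedge\om_l-\om_0\wedge\om_j).
\]
Since $*(\om_0\wedge\om_j)=\om_k\wedge\om_l$, each term of the last sum is
anti-self-dual, and hence orthogonal to $\Phi$ and to $\Lambda^4_7$. For the same
reason we can put
\[
t_j=\la\om_0\wedge\om_j,\Phi\ra=\la\om_k\wedge\om_l,\Phi\ra .
\]
Applying Lemma \ref{lem:4form} to $\alpha$ and \eqref{eq:2form} to $\beta$, we
find that the left side of \eqref{eq:pt} is
\begin{equation}\label{eq:affine}
\begin{aligned}
&\left(s-\la\om_0\wedge\alpha,\Phi\ra\right)^2+4|\pi^2_7\beta|^2
+8|\pi^4_7(\om_0\wedge\alpha)|^2\\
&\quad=s^2+|\alpha|^2+|\beta|^2
+\la\alpha^2+\beta^2-2s\,\om_0\wedge\alpha,\ \Phi\ra\\
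&\quad=s^2+\sum_ja_j^2+\sum_mb_m^2
+2\sum_j(a_ka_l+b_0b_j+b_kb_l-sa_j)\,t_j .
\end{aligned}
\end{equation}
By Lemma \ref{lem:numbers} and \eqref{eq:det}, this equals
$\det(\id_W+F^\sharp)$.
\end{proof}

\begin{remark}
The cancellation in \eqref{eq:affine} comes from the K\"ahler case. Regard the
last line as an affine function of $(t_1,t_2,t_3)\in\R^3$. Its value at
$(1,1,1)$ is
\[
\Big(s-\sum_ja_j\Big)^2+\Big(\sum_mb_m\Big)^2
=\Big|\prod_m(1+\ii\lambda_m)\Big|^2,
\]
which is the usual expression for the determinant when $F$ is of type $(1,1)$.
Changing the signs of two of $\lambda_1,\lambda_2,\lambda_3$ shows that the
function takes the same value at $(1,-1,-1)$, $(-1,1,-1)$ and $(-1,-1,1)$. These
four points are affinely independent, so the function is constant. This is a
second proof of Lemma \ref{lem:numbers}.
\end{remark}

\end{document}
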